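\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\sH}{\mathsf H}
\newcommand{\by}{\mathbf y}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Three-time uniqueness for the BO equation]{Uniqueness from three times for arbitrary solutions of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

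\begin{abstract}
Let $u_1,u_2$ be real solutions of the Benjamin-Ono equation in $H^s(\R)$, $s>5/2$. We show that if $u_1-u_2$ decays faster than every Gaussian at three different times, then $u_1\equiv u_2$. This applies, for instance, when the solutions agree outside a bounded interval at those times. Neither solution has to be small or localized. Unique continuation at infinity for this equation was known when $u_2\equiv0$, and the case of two arbitrary solutions was left open by Linares and Ponce. We also show that no polynomial weight can serve for pairs of solutions, whatever finite number of times is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real-valued solutions of the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu-\mathcal H\partial_x^2u+2u\,\partial_xu=0,\qquad (x,t)\in\R\times\R,
\end{equation}
where the Hilbert transform $\mathcal H$ is the multiplier with symbol $-i\operatorname{sgn}\xi$. The factor $2$ is a normalization, removed by rescaling $u$. The equation models long internal waves in a deep fluid \cite{Be,On} and is completely integrable \cite{BK,Na,FA}. Its initial value problem is globally well posed in $H^s(\R)$ for $s>-1/2$; see \cite{KLV} and its references.

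Kenig, Ponce and Vega \cite{KPV20} proved that two solutions in $H^s(\R)$, $s>5/2$, which agree on an open subset of space-time are equal. The other basic unique continuation problem is posed at infinity: must two solutions be equal if their difference decays fast enough at a few times? For local equations the answer is well understood. Two times suffice for the generalized Korteweg-de Vries equations \cite{Zh,KPV02,EKPV07} and for nonlinear Schr\"odinger equations \cite{EKPV06}. The results for pairs of solutions rest on Carleman estimates, which are not available for \eqref{BO}.

With $Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx)$, the following is known for the BO equation.

\smallskip
(i) \cite{FP}, after \cite{Io}. A solution that belongs to $Z_{7/2,7/2}$ at three different times is zero.

\smallskip
(ii) \cite{FLP,Fl}. Two times are not enough in (i), even if the exponent $7/2$ of the weight is replaced by any $r<11/2$.

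\smallskip
(iii) \cite{FLMPRR}. Versions of (i) with optimal regularity hold for the dispersion generalized equation.

\smallskip
All of these compare a solution with the zero solution. The proof of (i) uses the identity $\frac{d}{dt}\int xu\,dx=\int u^2dx>0$, and for a difference of solutions the right side has no sign. This limitation is pointed out in \cite[Remark 1.2 (iv)]{KPV20}. Finding a result at infinity for two arbitrary solutions is listed as an open problem by Linares and Ponce \cite[Remark 3.2]{LP}. Our main theorem gives such a result.

\begin{theorem}\label{TH1}
Let $u_1,u_2\in C(\R:H^s(\R))$, $s>5/2$, be solutions of \eqref{BO}. Suppose that there are times $t_1<t_2<t_3$ such that
\begin{equation}\label{hyp}
\int_\R|u_1(x,t_j)-u_2(x,t_j)|^2\,e^{ax^2}dx<\infty\qquad\text{for all }a>0,\quad j=1,2,3.
\end{equation}
Then $u_1\equiv u_2$.

In particular, two solutions that agree outside a bounded interval at three different times are equal.
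\end{theorem}

Decay faster than every power is needed here. The literal extension of (i) to pairs of solutions is false.

\begin{theorem}\label{TH2}
For every $r\in\mathbb Z^+$ and all times $t_1,\dots,t_m$ there are distinct solutions $u_1,u_2$ of \eqref{BO}, with Schwartz data, such that $u_1(t_j)-u_2(t_j)\in L^2(|x|^{2r}dx)$ for $j=1,\dots,m$.
\end{theorem}

\begin{remark}
(i) Theorem \ref{TH1} has the same regularity hypothesis as the local theorem of \cite{KPV20}. No weighted assumption is made on $u_1$ or $u_2$, and none on their difference at other times.

(ii) The proof uses the third time in an essential way, and we make no claim about two times. Nor do we determine the optimal decay, which lies between the rates in Theorems \ref{TH1} and \ref{TH2}.

(iii) The proof uses integrability, so it does not cover the generalized BO equations.
\end{remark}

Let us describe the argument. G\'erard's explicit formula \cite{Ge} provides a unitary operator that propagates a solution from $t_j$ to a later time $t$. From the kernels of these operators we build, at a suitable $t$, two overdetermined linear systems of Volterra type. One is holomorphic in the lower half-plane and the other in the upper half-plane, and a Darboux transformation links them across the real axis. If $u_1\not\equiv u_2$, their solution spaces turn out to be finite dimensional, with dimensions $d^-\ge1$ and $d^+\le d^-+1$. Each space splits into three parts, one for each $t_j$, according to Gaussian growth at infinity. A Liouville type lemma shows that the two parts belonging to $t_j$ have total dimension at least $d^-$. Hence $3d^-\le d^-+d^+$, and this leads to a contradiction.

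Several ingredients come from earlier work. The unitary operator is taken from \cite{Ge,GGM}. The Darboux transformation is the Lax pair of \cite{BK,Na}, and our basic solution of the first system is the gauge factor of Tao \cite{Ta}. The splitting is a form of exponential dichotomy \cite{Co}. The dimension count was suggested by the behavior of linear differential systems under the Fourier transform \cite{Ma}.

Section 2 contains the proof of Theorem \ref{TH1}, preceded by the lemmas it requires. Theorem \ref{TH2} is proved in Section 3.

\section{Proof of Theorem \ref{TH1}}

We write $D=-i\partial$ and $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$. Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of positive frequencies, and put $f_+=\Pi f$, $f_-=f-f_+$. The open upper and lower half-planes are $\C_\pm$. We use the following classical facts, besides the Phragm\'en-Lindel\"of principle (see \cite{Bo}).
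\begin{itemize}
\item[(F1)] A continuous function of polynomial growth on $\R$ has spectrum in $[0,\infty)$ if and only if it extends holomorphically to $\C_+$ with polynomial growth.
\item[(F2)] A holomorphic function on a half-plane which extends continuously by zero to a boundary interval is zero.
\item[(F3)] A holomorphic function of exponential type on a closed half-plane which decays exponentially at both ends of the boundary is zero.
\end{itemize}

\subsection{The kernel of the explicit formula}
On $L^2_+$ define
\[
T_uf=\Pi(uf),\qquad L_u=D-T_u,\qquad \ell(f)=\tfrac{i}{2\pi}\widehat f(0^+),\qquad Xf=xf-\ell(f),
\]
so that $\widehat{Xf}=i\partial_\xi\widehat f$ on $(0,\infty)$. With $S_\eta f=\Pi(e^{-i\eta x}f)$, the resolvent of $X$ is
\[
R(z)f=(X-z)^{-1}f=i\int_0^\infty e^{i\eta z}S_\eta f\,d\eta,\qquad z\in\C_+.
\]
Since $\|S_\eta f\|_{H^r}\le C\langle\eta\rangle^{r-s}\|f\|_{H^s}$ for $0\le r\le s$, the integral also converges for real $z$ when $f\in H^s$.

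We recall the result of \cite[Theorem 4 and Section 3]{Ge}, in the form given in \cite[Lemma 4.1]{GGM}. Let $u\in C(\R:H^2)$ solve \eqref{BO}. Fix $t_0$, and put $\tau=t-t_0$, $u^0=u(t_0)$, $u^\tau=u(t)$. The operator $X-2\tau L_{u^0}$ has domain $\{f:e^{i\tau\xi^2}\widehat f\in H^1(0,\infty)\}$ and no spectrum in $\C_+$. Let $U$ solve $\partial_tU=i(T_{|D|u}-T_u^2)U$ with $U(t_0)=1$. Then $\Omega=Ue^{i\tau L_{u^0}^2}$ is unitary on $L^2_+$, and
\begin{equation}\label{ge}
\Omega L_{u^0}=L_{u^\tau}\Omega,\qquad \Omega u^0_+=u^\tau_+,\qquad
\Omega f(z)=-\ell\big((X-2\tau L_{u^0}-z)^{-1}f\big),\quad z\in\C_+.
\end{equation}

The first relation shows that $\Omega$ and $\Omega^*$ are bounded on $H^r\cap L^2_+$ for $0\le r\le2$. The last one shows that $\Omega$ depends strongly continuously on $(t,u^0)$. Together with the resolvent identity it also gives
\begin{equation}\label{int}
X\Omega=\Omega(X-2\tau L_{u^0}),\qquad \ell(\Omega f)=\ell(f)\quad\text{on the domain of }X-2\tau L_{u^0}.
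\end{equation}
Hence, on $\operatorname{Dom}(X)\cap H^1$, we have $\Omega X=(X+2\tau L_{u^\tau})\Omega$ and $X\Omega^*=\Omega^*(X+2\tau L_{u^\tau})$.

\begin{lemma}\label{ker}
Let $u\in C(\R:H^s)$, $s>5/2$, solve \eqref{BO}. Let $\tau>0$ and $\theta=(z-x)^2/4\tau$. There are continuous functions $A(z,x)$ on $\ov{\C_+}\times\ov{\C_-}$ and $B(z,x)$ on $\ov{\C_-}\times\ov{\C_-}$, holomorphic in each variable in the open half-planes, with the following properties. All bounds are locally uniform in $t$.
\begin{itemize}
\item[(a)] $e^{-i\theta}A$ has polynomial growth, and is bounded for $\Im z\ge1$, $x\in\R$. For $z\geq 0$ and $x\in\R$ we have $|A|\le C(1+|x|)$, and $A\to0$ as $z\to+\infty$.
\item[(b)] $e^{-i\theta}B=(4\pi\tau)^{-1/2}\big(1+\int_0^\infty e^{-i\eta z}\gamma_\eta(x)\,d\eta\big)$, where $|\gamma_\eta(x)|\le C\langle\eta\rangle^{-2}$.
\item[(c)] $(D_z-u^\tau(z))A=B$ on $\R^2$.
\item[(d)] The functions $e^{-i\theta}(D_x+u^0(x))A$ and $e^{-i\theta}(D_x+u^0(x))B$ extend continuously from $x\in\R$ to $x\in\ov{\C_+}$, holomorphically in the interior, with polynomial growth in $(z,x)$.
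\item[(e)] For real $x$ and non-real $z$,
\[
\partial_tA=i\partial_z^2A+2u_+'(z,t)A,\qquad \partial_tB=i\partial_z^2B-2u_-'(z,t)B.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
G(z,x)=1+2\tau[\Omega R(x)u_+^0](z),\qquad g(z,x)=1-2\tau[\Omega^*R(z)u^\tau_+](x).
\]
As $s>5/2$, these functions and their first derivatives are bounded and continuous on $\ov{\C_+}\times\ov{\C_+}$, and they are holomorphic inside. For $z\in\ov{\C_+}$ define a distribution $\sH(z,\cdot)$, with spectrum in $(-\infty,0]$, by
\[
\Omega\Pi f(z)=\frac{i}{2\pi}\int\sH(z,x)f(x)\,dx,\qquad f\in H^1.
\]
For test functions $f$ we have $\ell(\Pi f)=\frac i{2\pi}\int f$, $\;\Pi(uf_-)=\frac1{2\pi i}\int f(x)R(x)u_+\,dx$, and
\[
(X\mp2\tau L_u)\Pi f=\Pi\big((x\mp2\tau D\pm2\tau u)f\big)\mp2\tau\Pi(uf_-).
\]
Inserting this in \eqref{int}, and in the relation for $\Omega^*$, we get
\begin{align}
(z-x-2\tau D_x-2\tau u^0(x))\sH&=G,&&z\in\ov{\C_+},\ x\in\R,\label{odex}\\
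(z-x+2\tau D_z-2\tau u^\tau(z))\sH&=\ov g,&&z,x\in\R.\label{odez}
\end{align}
Let $\Theta(y)=\int_x^y\big(\frac{z-y'}{2\tau}-u^0(y')\big)dy'$, and let $\varphi$ be a test function of integral one. By \eqref{odex},
\begin{equation}\label{rep}
\sH(z,x)=\frac{2\pi}{i}\,\Omega\Pi[e^{-i\Theta}\varphi](z)+\frac i{2\tau}\int\varphi(y)\int_x^ye^{-i\Theta(y')}G(z,y')\,dy'dy.
\end{equation}
So $\sH$ is continuous, holomorphic in $z$, and $C^1$ on $\R^2$. Taking $\varphi$ supported within distance $(1+|z|+|x|)^{-1}$ of $x$ shows that $\sH$ has polynomial growth. By (F1) it extends to $x\in\ov{\C_-}$. For $\Im z>0$, the function $\ov{\sH(z,\cdot)}$ is a constant multiple of $\Omega^*[(\cdot-\ov z)^{-1}]$, so it is bounded in $H^1$ for $\Im z\ge1$.

Next take for $\varphi$ a fixed bump translated to $x$, and let $z\ge0$. Then $e^{-i\Theta}\varphi$ is $e^{-i(z-x)y/2\tau}$ times a function that is bounded in $H^2$. Thus $\|\Pi[e^{-i\Theta}\varphi]\|_{H^1}$ is $O(1+|x|)$ and tends to $0$ as $z\to+\infty$. The last term of \eqref{rep} is bounded, and it tends to $0$ by an integration by parts.

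Now set
\[
A=(\tau/\pi)^{1/2}e^{i\theta}\,\sH,\qquad B=(4\pi\tau)^{-1/2}e^{i\theta}\,\ov{g(\ov z,\ov x)}.
\]
We have proved (a) and (b), and (c) is \eqref{odez}. Part (d) for $A$ is \eqref{odex}. By \eqref{int},
\begin{equation}\label{gres}
g(z,\cdot)=1-2\tau(X-2\tau L_{u^0}-z)^{-1}u^0_+,\qquad z\in\C_+.
\end{equation}
Hence $(x-z-2\tau D_x+2\tau u^0)g(z,\cdot)$ has spectrum in $(-\infty,0]$, also for real $z$ by continuity. Taking conjugates and using (F1) gives (d) for $B$.

By the continuous dependence of $\Omega$ on $u^0$, it is enough to prove (e) for $u^0\in H^\infty$. The definition of $\Omega$ gives $\partial_t\Omega=i(D^2-2T_{u_+}D-2DT_{u_-})\Omega$. The relation $\Omega X=(X+2\tau L_{u^\tau})\Omega$ reads
\[
2\tau\,T_{u_-}\sH=(z-x+2\tau D_z-2\tau u_+)\sH-1
\]
after testing in $x$. Eliminating $T_{u_-}\sH$, we find
\[
\partial_t\sH=i\partial_z^2\sH-\tau^{-1}(z-x)\partial_z\sH-\tau^{-1}\sH+2u_+'\sH,
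\]
which is the equation for $A$. The equation for $B$ follows from (c), (F2), and the operator identity
\[
(\partial_t-i\partial_z^2+2u_-')(D_z-u)=(D_z-u)(\partial_t-i\partial_z^2-2u_+'),
\]
which is equivalent to \eqref{BO}.
\end{proof}

\subsection{Two linear systems}
For the rest of the section let $u=u_1$ and $v=u_2$ be as in Theorem \ref{TH1}, and put $w=u-v$, $w_j=w(t_j)$. We assume that $w\not\equiv0$, so that $w(t)\neq0$ for every $t$. For $t>t_3$ set
\[
\lambda_j=\frac1{4(t-t_j)},\qquad\text{so that}\qquad 0<\lambda_1<\lambda_2<\lambda_3.
\]
Let $A_j^u,B_j^u$ and $A_j^v,B_j^v$ be the kernels of Lemma \ref{ker} for $u$ and $v$, with $t_0=t_j$. When no time is shown, $u$, $v$ and $w$ are evaluated at time $t$.

\begin{lemma}\label{ids}
For real $z$,
\begin{equation}\label{diag}
\int w_j\ov{A^v_j}B^u_j\,dx=iw_-(z),\qquad \int w_j\ov{B^v_j}A^u_j\,dx=-iw_+(z),
\end{equation}
and $J_j(z)=\int w_j\ov{A_j^v}A_j^u\,dx$ does not depend on $j$.
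\end{lemma}

\begin{proof}
Apply \eqref{ge} to $u_+$ and $v_+$ and subtract. The resolvent identity and \eqref{gres} give, for $z\in\C_+$,
\[
w_+(z)=\Omega^v\Pi[w_j\,g^u(z,\cdot)](z)=\frac i{2\pi}\int w_j\,g^u\,\sH^v\,dx.
\]
The same holds with $u$ and $v$ exchanged on the right. Letting $z$ become real, we obtain \eqref{diag}. By Lemma \ref{ker} (c) and \eqref{diag}, $DJ_j=wJ_j+iw$. Hence $|J_i-J_j|$ is constant. It tends to zero as $z\to+\infty$, by Lemma \ref{ker} (a).
\end{proof}

Let $\HH$ be $\C_-$ or $\C_+$. Define kernels, holomorphic in $z\in\HH$, by
\[
(P_j,Q_j)=\begin{cases}\big(B^u_j(z,x),\ \ov{A^v_j(\ov z,x)}\,\big)&\text{if }\HH=\C_-,\\[2pt]
\big(A^u_j(z,x),\ \ov{B^v_j(\ov z,x)}\,\big)&\text{if }\HH=\C_+.\end{cases}
\]
A \emph{trajectory}, on an arc or a region of $\ov\HH$, is a collection $\by=(\phi,y_1,y_2,y_3)$ of continuous functions with
\[
D_zy_j(z,x)=P_j(z,x)\phi(z).
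\]
Here $y_j$ is defined for $x$ in the open set $\{w_j\ne0\}$, and for fixed $z$ it is $O(e^{Cx^2})$ for some $C$. On a region, $\phi$ is required to be holomorphic. The \emph{outputs} of $\by$ are
\begin{equation}\label{out}
E_j(z)=\int w_j(x)Q_j(z,x)y_j(z,x)\,dx=h_j(z)+i\int_{z_0}^zk_j(z,\zeta)\phi(\zeta)\,d\zeta,
\end{equation}
where $z_0$ is any base point and
\[
h_j(z)=\int w_jQ_j(z,x)y_j(z_0,x)\,dx,\qquad k_j(z,\zeta)=\int w_jQ_j(z,x)P_j(\zeta,x)\,dx.
\]
We call $\by$ a \emph{solution} if $E_1=E_2=E_3$. By Lemma \ref{ker} (c) and Lemma \ref{ids},
\begin{equation}\label{phys}
\phi_*(z)=\exp\Big(-i\int_0^zu\Big),\qquad y_{*j}=\phi_*A_j^u
\end{equation}
is a solution on $\R$ of the system for $\C_-$. We denote it by $\by_*$.

Write $k_j=e^{-i\lambda_j(z^2-\zeta^2)}m_j(z,\zeta)$. By \eqref{hyp}, Lemma \ref{ker} (a), (b) and Cauchy's estimates, for every $\eps>0$ and $b\geq 0$,
\begin{equation}\label{mb}
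|\partial_\zeta^bm_j(z,\zeta)|\le C_{b,\eps}\,e^{\eps|z-\zeta|^2},\qquad |e^{i\lambda_jz^2}h_j(z)|\le C_\eps e^{\eps|z|^2},\qquad |\Im z|,|\Im\zeta|\ge2.
\end{equation}
We shall use the variable $\omega=-iz^2$. It maps the quadrant
\[
\Sigma=\{z\in\HH:|\Re z|\le|\Im z|\}
\]
onto the closed upper half-plane without the origin, and $e^{-i\lambda z^2}=e^{\lambda\omega}$.

\begin{lemma}\label{inj}
If a solution on $\HH$ has $\phi=0$ and $y_j=0$ for one $j$, then it is zero.
\end{lemma}

\begin{proof}
All the outputs vanish, and each $y_l$ is independent of $z$. So $\int w_ly_lQ_l\,dx=0$ for real $z$. Take conjugates, and apply $D_z-v$ if $\HH=\C_-$. This gives $\int\ov{w_ly_l}\,B_l^v\,dx=0$. Put $f=\ov{w_ly_l}\,e^{i\lambda_lx^2}$. By Lemma \ref{ker} (b) and uniqueness for the Fourier transform,
\[
f(x)+2\lambda_l\int_{-\infty}^xf(y)\,\gamma_{2\lambda_l(x-y)}(y)\,dy=0.
\]
Hence $\Phi(x)=\int_{-\infty}^x|f|$ satisfies $\Phi'\le C\Phi$. Since $\Phi$ decays faster than every exponential at $-\infty$, it vanishes.
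\end{proof}

\subsection{Choice of the time $t$}
For a pair $i\ne j$ write $k=k_i-k_j$ and $\kappa_n(t,z)=\partial_\zeta^nk(z,\zeta)|_{\zeta=z}$.

\begin{lemma}\label{time}
One can choose $t>t_3$ so that the following holds for both half-planes, for all pairs $i\ne j$, and also with $u$ and $v$ exchanged. There is an integer $N\ge1$, depending on the case, such that
\begin{itemize}
\item[(a)] $\kappa_n=0$ for $n<N$, and $\kappa_N$ is a nonzero constant;
\item[(b)] for $l\in\{i,j\}$ and $b\le N$, the function $z^{N-b}\partial_\zeta^bm_l(z,z)$ has a limit as $z\to\infty$ in $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many cases. So it suffices to show, in each case, that every open interval $\mathcal J\subset(t_3,\infty)$ contains an open interval of suitable times.

By \eqref{diag}, $k_l(z,z)$ equals $iw_-(z)$ or $-iw_+(z)$. So $\kappa_0=0$ and $k_l\not\equiv0$. Moreover $k\not\equiv0$ at every time. Otherwise, for $c$ between $\lambda_i$ and $\lambda_j$, \eqref{mb} and (F3) would apply to $e^{-c\omega}k_i(z,\zeta)=e^{-c\omega}k_j(z,\zeta)$ and give $k_i\equiv0$. Let $N$ be the least $n$ such that $\kappa_n\not\equiv0$ on $\mathcal J\times\HH$.

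By Lemma \ref{ker} (e),
\[
\partial_tk=-i(\partial_z^2-\partial_\zeta^2)k+(V_1(z)+V_2(\zeta))k,
\]
where $V_1,V_2$ are constant multiples of $v_\pm',u_\pm'$. They and their derivatives are $O(|\Im z|^{-3/2})$ for $|\Im z|\geq 1$. Expanding in $\zeta-z$, we get
\begin{equation}\label{rec}
2i\,\partial_z\kappa_{n+1}=\partial_t\kappa_n+i\partial_z^2\kappa_n-V_1\kappa_n-\sum_{b\le n}\binom nbV_2^{(b)}\kappa_{n-b}.
\end{equation}
For $n=N-1$ this says that $\kappa_N$ depends only on $t$. Shrinking $\mathcal J$, we obtain (a).

For (b), put $\nu_n=z^{N-n}\kappa_n$. All the estimates below are for $z\to\infty$ in closed subsectors of $\HH$, locally uniformly in $t$. The number $\nu_n/n!$ is the coefficient of $\sigma^n$ in $z^Nk(z,z+\sigma/z)$. By \eqref{mb}, up to $O(1/|z|)$ it is also the coefficient of $\sigma^n$ in
\[
e^{i\lambda_i(2\sigma+\sigma^2/z^2)}p_i(\sigma)-e^{i\lambda_j(2\sigma+\sigma^2/z^2)}p_j(\sigma),\qquad
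p_l(\sigma)=\sum_{b\le N}z^{N-b}\partial_\zeta^bm_l(z,z)\frac{\sigma^b}{b!}.
\]
A nonzero function $e^{2i\lambda_i\sigma}p-e^{2i\lambda_j\sigma}q$, with polynomials $p,q$ of degree at most $N$, solves a linear differential equation of order $2N+2$. So it cannot vanish to order $2N+2$ at $0$. Therefore, for large $z$, the numbers $\nu_0,\dots,\nu_{2N+1}$ determine $p_i,p_j$ up to $O(1/|z|)$, through a linear isomorphism that converges as $z\to\infty$. Two facts follow. A bound $O(|z|^\rho)$, $\rho>0$, for $\nu_0,\dots,\nu_{2N+1}$ implies the same bound for every $\nu_n$. And (b) holds if $\nu_0,\dots,\nu_{2N+1}$ converge.

Suppose that $\nu_n=O(|z|^\rho)$ for all $n$, where $\rho>0$. This is true for $\rho=N$. Put $\dot\nu_n=z\partial_z\nu_n$. By \eqref{rec} and Cauchy's estimates,
\[
2i(z\partial_z+n+1-N)\dot\nu_{n+1}=\partial_t\dot\nu_n+O(|z|^{\rho-1}).
\]
In particular $\partial_t\dot\nu_n=O(|z|^\rho)$. Also $\dot\nu_n=0$ for $n\le N$. Testing in $t$ and integrating along rays, we find by induction on $n\geq N$ that
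\[
\Big|\int\dot\nu_n\,\varphi(t)\,dt\Big|\le C|z|^{\rho-1}\|\varphi\|_{C^{n-N}}
\]
for $\varphi$ supported in a fixed compact subset of $\mathcal J$. Mollifying in $t$ at scale $h$, we get $|\dot\nu_n|\le C(h|z|^\rho+h^{N-n-1}|z|^{\rho-1})$. With $\delta=1/(N+3)$ and $h=|z|^{-\delta}$ this gives
\[
\dot\nu_n=O(|z|^{\rho-\delta}),\qquad n\le2N+1.
\]
So $\rho$ may be replaced by any positive number larger than $\rho-\delta$. After finitely many steps $\rho<\delta$, and then the last estimate shows that $\nu_0,\dots,\nu_{2N+1}$ converge.
\end{proof}

From now on $t$ is fixed as in Lemma \ref{time}.

\subsection{Crossing the real axis}
We shall differentiate the equation $E_i=E_j$ a total of $N+1$ times, and we have no bound on $N$. The next lemma supplies the regularity needed to do so on the real axis. It can be skipped if $u$ and $v$ are smooth.

\begin{lemma}\label{smooth}
There is an open interval $I$ on which $u$ and $v$ are $C^\infty$ at time $t$.
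\end{lemma}

\begin{proof}
By symmetry it suffices to show that every interval contains an interval on which $u$ is smooth. We take $\HH=\C_-$ and $k=k_1-k_2$.

\emph{Step 1. Expansions at a real point.} We place the point at $0$. Let $\mathcal R_u$ be the Banach space of pairs $(f,\tilde f)$ such that $f$ and $\tilde f$ are continuous on the closed upper and lower unit half-discs respectively, are holomorphic inside, and satisfy $(D-u)f=\tilde f$ on $(-1,1)$. For $n\ge1$ let $\mathcal R^n$ be the subspace on which $f=O(|z|^{n-1/4})$ and $\tilde f=O(|z|^{n-5/4})$. Then $\mathcal R^1=\{f(0)=0\}$.

Let $(f,\tilde f)\in\mathcal R^n$. The function equal to $Df$ above the axis and to $\tilde f$ below it has the jump $uf$. This jump is $O(|y|^{n-1/4})$, and its derivative is $O(|y|^{n-5/4})$. Subtracting
\[
\frac{z^n}{2\pi i}\int_{-1}^1\frac{u(y)f(y)}{y^n(y-z)}\,dy=O(|z|^{n-1/4})
\]
leaves a holomorphic function. Hence, for some $c\in\C$,
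\begin{equation}\label{lead}
f=cz^n+O(|z|^{n+3/4}),\qquad \tilde f=cDz^n+O(|z|^{n-1/4}).
\end{equation}
By induction on $n$, the number $c$ and the implied constants are controlled by the norm in $\mathcal R_u$. The pair lies in $\mathcal R^{n+1}$ exactly when $c=0$. For $n=0$, \eqref{lead} holds on all of $\mathcal R_u$. For each $n\le N+1$ choose a pair satisfying \eqref{lead} with $c=1$, if there is one. Modulo $\mathcal R^{N+2}$, every element of $\mathcal R_u$ is a combination of these pairs, with coefficients controlled by its norm.

\emph{Step 2. The kernel near the diagonal.} Let
\[
F(z,\zeta)=\int w_1Q_1(z,x)A_1^u(\zeta,x)\,dx-\int w_2Q_2(z,x)A_2^u(\zeta,x)\,dx.
\]
By Lemma \ref{ids}, $F(z,z)=0$ for real $z$. The pairs $(A_j^u,B_j^u)$ and $(A_j^v,B_j^v)$ belong to $\mathcal R_u$ and $\mathcal R_v$, with norms $O(e^{C|x|})$. Expand them by Step 1 inside the integrals that define $F$ and $k$. Let $c_{ab}$ be the resulting coefficient of the product of the chosen functions of order $a$ in $z$ and order $b$ in $\zeta$. Put $r=|z|+|\zeta|$.

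Suppose that $n\le N+1$ and that $c_{ab}=0$ for $a+b<n$. With $p=\sum_{a+b=n}c_{ab}z^a\zeta^b$ we then have
\[
F=p+O(r^{n+3/4}),\qquad k=D_\zeta p+O(r^{n-1/4}).
\]
So $p(z,z)=0$. Rescaling, and using Lemma \ref{time} (a), we see that $D_\zeta p$ vanishes to order $N$ on the diagonal. Thus $(\zeta-z)^{N+1}$ divides $p$, and $p=0$ if $n\le N$. By induction the supposition holds for $n=N+1$. In that case the same rescaling gives $D_\zeta p=\kappa_N(\zeta-z)^N/N!$. This proves that for every real $\zeta$,
\begin{equation}\label{near}
\big|k(\zeta-i\sigma,\zeta)-\kappa_N(i\sigma)^N/N!\big|\le C(\zeta)\,\sigma^{N+3/4},\qquad 0<\sigma\le1.
\end{equation}
By Baire's theorem, every interval contains an interval $[a,b]$ on which $C(\zeta)$ can be taken constant.

\emph{Step 3. Smoothness of $u$.} By \eqref{out} and \eqref{phys}, the function $\int_a^{z'}k(z',\zeta)\phi_*(\zeta)d\zeta$ of $z'\in[a,b]$ has a continuous extension to $\ov{\C_-}$ which is holomorphic inside. Multiply it by $(z'-z)^{-N-2}$, with $z\in\C_+$, and integrate over $[a,b]$. The result continues analytically in $z$ across $(a,b)$. Now exchange the two integrations, and replace the path from $\zeta$ to $b$ by the broken line through $\zeta-i$. It follows that
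\[
\int_a^b\phi_*(\zeta)\int_0^1\frac{k(\zeta-i\sigma,\zeta)}{(\zeta-i\sigma-z)^{N+2}}\,d\sigma\,d\zeta
\]
also continues analytically across $(a,b)$. By \eqref{near}, the inner integral equals $c/(\zeta-z)+M(z,\zeta)$ up to an analytic term. Here $c\neq0$, the function $M$ is holomorphic in $\zeta\in\C_-$, and
\[
|\partial_z^mM(z,\zeta)|\le C_m|\zeta-z|^{-m-1/4},\qquad \zeta\in[a,b].
\]
If $f$ is holomorphic in $\C_-$, then $\int_a^bfM\,d\zeta$ continues analytically across $(a,b)$, as one sees by moving the contour down. Write $\phi_*=\Phi_+-\Phi_-$ on $(a,b)$, where $\Phi_\pm$ is the Cauchy integral of $\phi_*1_{[a,b]}$ on $\C_\pm$. Then
\[
\Phi_+(z)=c'\int_a^b\Phi_+(\zeta)M(z,\zeta)\,d\zeta+(\text{a function analytic across }(a,b)).
\]
Suppose that $\Phi_+\in C^\alpha_{\rm loc}(a,b)$. Subtracting its Taylor polynomial at $x$ inside the integral, we get $|\partial^m\Phi_+(x+iy)|\le Cy^{\alpha+3/4-m}$ for large $m$, locally uniformly in $x$. Hence $\Phi_+\in C^{\alpha+1/2}_{\rm loc}(a,b)$. By iteration, $\Phi_+$ is smooth on $(a,b)$.

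Finally, write $\int_0^zu=\Psi+\ov\Psi$ on $(a,b)$, with $\Psi$ a continuous boundary value from $\C_+$. The wave front set of $e^{-i\Psi}$ contains no negative direction. It contains no positive direction either, because $e^{-i\Psi}=(\Phi_+-\Phi_-)e^{i\ov\Psi}$. So $\Psi$, and hence $u$, is smooth on $(a,b)$.
\end{proof}

After a translation we may assume that $0\in I$. In the relation $(D-u)A=B$, the functions $A$ and $B$ are boundary values from opposite sides, and $D-u$ is elliptic with smooth coefficients on $I$. So $A$ and $B$ are smooth up to $I$. By the closed graph theorem, all $z$-derivatives of $P_j$ and $Q_j$ are $O(e^{C|x|})$ on compact subsets of $\HH\cup I$.

Let $\V^\pm$ be the space of solutions on $\C_\pm\cup I$ of the system for $\C_\pm$.

\begin{lemma}\label{glue}
\begin{itemize}
\item[(a)] A trajectory with $E_1=E_2$ on $I$, or on a smooth arc in $\HH$, extends uniquely to a trajectory on $\HH\cup I$ with $E_1=E_2$, smooth up to $I$. Solutions extend to solutions. In particular $\by_*\in\V^-$.
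\item[(b)] The formulas
\begin{equation}\label{dar}
\chi=(D+u)\phi,\qquad y_j'=\phi A_j^u-y_j\qquad\text{on }I
\end{equation}
define a linear map $\Delta:\V^-\to\V^+$, $(\phi,y_j)\mapsto(\chi,y_j')$, and $\Delta\by_*=0$. Moreover $\dim\V^+\le\dim\V^-+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiate $E_1=E_2$ a total of $N+1$ times along the arc. By \eqref{out} and Lemma \ref{time} (a),
\[
(-1)^N\kappa_N\,\phi(z)+\int_{z_0}^z\partial_z^{N+1}k(z,\zeta)\phi(\zeta)\,d\zeta=i\,\partial_z^{N+1}(h_1-h_2)(z).
\]
This is a Volterra equation of the second kind. Picard iteration on the convex set $\HH\cup I$ gives a solution which is holomorphic in $\HH$ and smooth up to $I$. By uniqueness, it agrees with $\phi$ on the arc. Differences of outputs that vanish on the arc vanish everywhere, by analyticity or by (F2).

(b) By Lemma \ref{ker} (c), $D_zy_j'=A^u_j\chi$. So \eqref{dar} maps smooth trajectories on $I$ for $\C_-$ to smooth trajectories on $I$ for $\C_+$. This map is onto, and its kernel is $\C\by_*$. Let $E_j'$ be the outputs of the image. Since $(D+v)\ov{A^v_j}=-\ov{B^v_j}$, \eqref{diag} gives
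\[
(D+v)E_j=E_j'+iw\phi.
\]
So solutions are mapped to solutions. The preimage of $\V^+$ has dimension $\dim\V^++1$. For its elements $(D+v)(E_i-E_j)=0$. Hence $\V^-$ is the subspace of this preimage defined by the two conditions $E_1(0)=E_2(0)=E_3(0)$.
\end{proof}

\subsection{Splitting according to Gaussian growth}

\begin{proposition}\label{split}
Let $\V$ be $\V^-$ or $\V^+$, and let $\HH$ be the corresponding half-plane. Then $\V$ has finite dimension, and there is a decomposition $\V=\V_1\oplus\V_2\oplus\V_3$ with the following property. Let $\alpha<\pi/4$ be close enough to $\pi/4$, and let $\by\in\V_l$ and $j\ne l$. Then one of the two directions that make an angle $\alpha$ with the imaginary half-axis of $\HH$ is such that
\begin{equation}\label{slave}
|e^{i\lambda_j\zeta^2}\phi(\zeta)|\le Ce^{-\delta|\zeta|^2},\qquad y_j(z,x)=i\int_\infty^zP_j(\zeta,x)\phi(\zeta)\,d\zeta
\end{equation}
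along every half-line in that direction starting at a point $z\in\HH\cup I$. Here $\delta>0$, and $C$ may depend on $z$.
\end{proposition}

\begin{proof}
\emph{Step 1. The equation $E_i=E_j$ is close to a convolution equation.} Fix a pair $i\neq j$ and the corresponding $N$. For $z,\zeta\in\Sigma$ put
\[
\omega=-iz^2,\qquad \omega'=-i\zeta^2,\qquad \sigma=\omega-\omega',\qquad \psi=-\tfrac12z^{-N-1}\phi.
\]
Then \eqref{out} becomes
\[
E_l=h_l+\int_{\omega_0}^\omega\mathsf k_l(\omega,\omega')\psi(\omega')\,d\omega',\qquad \mathsf k_l=\zeta^Nk_l.
\]
The kernel $\mathsf k_i-\mathsf k_j$ vanishes to order $N$ on the diagonal. Its $N$-th $\omega$-derivative there is the constant $\kappa=(-i/2)^N\kappa_N\ne0$.

We claim that for $l\in\{i,j\}$ there is a polynomial $q_l$ such that
\begin{equation}\label{conv}
\mathsf k_l=e^{\lambda_l\sigma}\big(q_l(\sigma)+e_l(\omega,\omega')\big),\qquad
\lim_{Y\to\infty}\ \sup_{\Im\omega,\,\Im\omega'\ge Y}e^{-\eps|\sigma|}|e_l|=0\quad\text{for all }\eps>0.
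\end{equation}
To see this, note that $|z|+|\zeta|\le\sqrt2\,|z+\zeta|$ on $\Sigma$. So $|\zeta-z|\le\sqrt2|\sigma|/(|z|+|\zeta|)$ and $|\zeta-z|^2\le\sqrt2|\sigma|$. Expand $m_l(z,\zeta)$ to order $N$ at $\zeta=z$. By \eqref{mb}, the remainder contributes $O(|z|^{-1}|\sigma|^{N+1}e^{\eps|\sigma|})$ to $\zeta^Nm_l$, for every $\eps>0$. The term of order $b$ contributes
\[
\frac1{b!}\,z^{N-b}\partial^b_\zeta m_l(z,z)\,\Big(\frac\zeta z\Big)^{N-b}\Big(\frac{-i\sigma\zeta}{z+\zeta}\Big)^b.
\]
By Lemma \ref{time} (b), this is bounded by a power of $1+|\sigma|$. It converges to a multiple of $\sigma^b$ as $\omega\to\infty$, locally uniformly in $\sigma$. This proves \eqref{conv}. By Cauchy's estimates, the $\omega$-derivatives of $e_l$ have the same property as $e_l$.

Now differentiate $E_i=E_j$ a total of $N+1$ times in $\omega$, and apply Gronwall's inequality along segments. We find $C_0$ and $Y_0$ such that every trajectory on $\HH$ with $E_i=E_j$ satisfies
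\begin{equation}\label{type}
|\phi|\le Ce^{C_0|\omega|},\qquad \Im\omega\ge Y_0.
\end{equation}
Here $C_0$ does not depend on the trajectory. By \eqref{mb}, the three outputs also have exponential type in this half-plane.

\emph{Step 2. An invertible operator.} Let $\Lambda$ be the line $\omega=\xi+iY$, $\xi\in\R$, with $Y\geq Y_0$ to be chosen. Let $\B_c$ be the Banach space of continuous functions on $\Lambda$ that are $O(e^{c\xi})$. For $c\ne\lambda_l$ and $\psi\in\B_c$ put
\[
\K_l\psi(\omega)=\int_{\mp\infty+iY}^\omega\mathsf k_l(\omega,\omega')\psi(\omega')\,d\omega',
\]
where the integral starts at $-\infty$ if $\lambda_l<c$ and at $+\infty$ if $\lambda_l>c$. By \eqref{conv},
\[
\T:=\partial_\omega^{N+1}(\K_i-\K_j)=\T_0+\T_1.
\]
Here $\T_0$ is the operator obtained by dropping $e_i$ and $e_j$, and the norm of $\T_1$ on $\B_c$ tends to $0$ as $Y\to\infty$.

The operator $\T_0$ is $\kappa$ plus convolutions with exponential polynomials on half-lines. For $\Re\mu=c$ we have $\T_0e^{\mu\omega}=\mathfrak s(\mu)e^{\mu\omega}$. The symbol $\mathfrak s$ is a rational function independent of $c$ and $Y$, with $\mathfrak s(\infty)=\kappa$ and poles only at $\lambda_i,\lambda_j$. Call $c$ \emph{admissible} if $c\notin\{0,\lambda_1,\lambda_2,\lambda_3\}$ and, for each of the three pairs, $\mathfrak s$ has no zero on the line $\Re\mu=c$. Only finitely many real numbers are not admissible. For admissible $c$, the partial fraction expansion of $1/\mathfrak s$ gives a convolution operator that inverts $\T_0$ on $\B_{c'}$ for all $c'$ near $c$. Fix admissible numbers
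\[
c_0<-C_0,\qquad \lambda_1<c_1<\lambda_2<c_2<\lambda_3,\qquad c_3>\max(C_0,\lambda_3).
\]
For $Y$ large and $c\in\{c_1,c_2\}$, one and the same Neumann series then inverts $\T$ on $\B_{c'}$ for all $c'$ near $c$.

\emph{Step 3. The splitting.} Let $c\in\{c_1,c_2\}$. Define two subspaces of $\V$ by the behavior on $\Lambda$:
\begin{itemize}
\item $\V^{<c}$: as $\xi\to+\infty$, $\phi=O(e^{c'\xi})$ for some $c'<c$, and $y_l(\cdot,x)\to0$ for all $x$ whenever $\lambda_l>c$;
\item $\V^{>c}$: as $\xi\to-\infty$, $\phi=O(e^{c'\xi})$ for some $c'>c$, and $y_l(\cdot,x)\to0$ for all $x$ whenever $\lambda_l<c$.
\end{itemize}
We claim that $\V=\V^{<c}\oplus\V^{>c}$. We use the pair $(1,2)$. An element of the intersection has $\psi\in\B_c$ and $E_l=\K_l\psi$. So $\T\psi=0$ and $\psi=0$, and then every $y_l$ vanishes.

Let $\by\in\V$. Let $\beta(\xi)$ be smooth, equal to $1$ for $\xi\le0$ and to $0$ for $\xi\ge1$. Given $\tilde\psi\in\B_c$, let $\tilde\phi=-2z^{N+1}\tilde\psi$, and define on $\Lambda$
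\[
\tilde y_l=\int_{\mp\infty}^\xi\Big(iP_l\,\tilde\phi\,\frac{dz}{d\xi}-\beta'y_l\Big)d\xi',
\]
with the same lower limit as in $\K_l$. Then $\by^<=\beta\by+(\tilde\phi,\tilde y_1,\tilde y_2,\tilde y_3)$ is a trajectory on $\Lambda$. Its outputs are
\[
E_l^<=\beta E_l+\K_l\tilde\psi+r_l,
\]
where $r_l$ does not depend on $\tilde\psi$. The function $r_l$ is smooth and vanishes near the end at which the integral starts. Near the other end it has the form of $h_l$. By \eqref{mb}, $r_l$ and its derivatives belong to $\B_{c'}$ for all $c'$ near $c$.

Choose $\tilde\psi=-\T^{-1}\partial_\omega^{N+1}(r_1-r_2)$, which belongs to the same spaces. Then $E_1^<-E_2^<$ is a polynomial lying in $\B_c$. It vanishes, because $c\ne0$. By Lemma \ref{glue} (a), $\by^<$ extends to $\HH\cup I$, and by Step 1 its outputs have exponential type for $\Im\omega\geq Y$. On $\Lambda$,
\[
E^<_3-E^<_1=(\K_3-\K_1)\tilde\psi+r_3-r_1
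\]
belongs to $\B_{c'}$ for all $c'$ near $c$. So $e^{-c\omega}(E_3^<-E_1^<)$ decays exponentially at both ends of $\Lambda$, and it vanishes by (F3). Thus $\by^<\in\V$. By construction $\by^<\in\V^{<c}$ and $\by-\by^<\in\V^{>c}$. This proves the claim.

Since $\V^{<c_1}\subset\V^{<c_2}$, we obtain $\V=\V_1\oplus\V_2\oplus\V_3$ with
\[
\V_1=\V^{<c_1},\qquad \V_2=\V^{>c_1}\cap\V^{<c_2},\qquad \V_3=\V^{>c_2}.
\]

\emph{Step 4. Finite dimension.} Fix $l$, and use the pair $(i,j)$ formed by the other two indices. The interval $[c_{l-1},c_l]$ contains neither $\lambda_i$ nor $\lambda_j$. So $\K_i$ and $\K_j$ are defined on $\B=\B_{c_{l-1}}+\B_{c_l}$. By \eqref{type} and the definition of $\V_l$, every $\by\in\V_l$ has $\psi\in\B$, $E_i=\K_i\psi$ and $E_j=\K_j\psi$. Hence $\T\psi=0$.

On $\B$ the operator $\T_0$ has a bounded right inverse $\mathcal S$, obtained by inverting $\beta f$ in $\B_{c_{l-1}}$ and $(1-\beta)f$ in $\B_{c_l}$. The kernel of $\T_0$ has finite dimension, since its elements solve a differential equation with constant coefficients. For $Y$ large, $1+\mathcal S\T_1$ is injective, and it maps $\ker\T$ into $\ker\T_0$. So $\ker\T$ has finite dimension. Finally, $\psi$ determines $\by\in\V_l$. Indeed, if $\psi=0$ then $y_i=0$, and Lemma \ref{inj} applies.

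\emph{Step 5. Proof of \eqref{slave}.} Let $\by\in\V_l$ and $j\neq l$. Consider the end $\xi\to+\infty$ of $\Lambda$ if $j>l$, and the end $\xi\to-\infty$ if $j<l$. At that end $e^{-\lambda_j\omega}\phi$ decays exponentially and $y_j$ tends to $0$. By \eqref{type} and the Phragm\'en-Lindel\"of principle,
\[
|e^{-\lambda_j\omega}\phi|\le Ce^{-\delta|\Re\omega|+C\Im\omega}
\]
in the quadrant above that half of $\Lambda$. So the decay persists in a small sector, and the contour in the formula for $y_j$ can be rotated into it. This gives \eqref{slave}. One $\alpha$ works for all $\by$, because $\V$ has finite dimension.
\end{proof}

\subsection{A Liouville lemma and the conclusion}
Let $\pi_j^\pm$ be the projection of $\V^\pm$ onto $\V_j^\pm$ given by Proposition \ref{split}.

\begin{lemma}\label{liou}
Let $\by\in\V^-$ and $j\in\{1,2,3\}$. If $\pi_j^-\by=0$ and $\pi_j^+\Delta\by=0$, then $\by=0$.
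\end{lemma}

\begin{proof}
Write $A=A_j^u$, $B=B_j^u$, $\lambda=\lambda_j$, $\tau=t-t_j$, $u^0=u(t_j)$ and $\theta=\lambda(z-x)^2$. Let $\by=(\phi,y_1,y_2,y_3)$ and $\Delta\by=(\chi,y_1',y_2',y_3')$. Decompose $\phi=\sum_{l\ne j}\phi_l$ and $\chi=\sum_{l\neq j}\chi_l$ according to Proposition \ref{split}. For $x\in\ov{\C_-}$ define
\[
\mathsf y^-(z,x)=i\sum_{l\ne j}\int_\infty^zB(\zeta,x)\phi_l(\zeta)\,d\zeta,\qquad
\mathsf y^+(z,x)=i\sum_{l\ne j}\int_\infty^zA(\zeta,x)\chi_l(\zeta)\,d\zeta,
\]
where each integral is taken along the half-line of \eqref{slave}. These functions are holomorphic in $x\in\C_-$. On the nonempty open set $\{w_j\ne0\}$ they agree with $y_j$ and $y_j'$. By \eqref{dar} and (F2),
\begin{equation}\label{match}
\mathsf y^-(0,x)+\mathsf y^+(0,x)=\phi(0)A(0,x),\qquad x\in\ov{\C_-}.
\end{equation}

Fix $z=-ib$ with $b>0$, and put
\[
K(x)=e^{-i\theta(z,x)}\,\mathsf y^-(z,x),\qquad \widetilde K(x)=e^{-i\theta(z,x)}(D_x+u^0(x))\,\mathsf y^-(z,x).
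\]
By Lemma \ref{ker} (d), $\widetilde K$ extends holomorphically to $\C_+$. So does each of the three terms obtained by applying $D_x+u^0$ to \eqref{match}, and the resulting identity persists there. By \eqref{slave}, $K$ and $\widetilde K$ are $O(e^{C|x|^2})$ on their half-planes. We estimate them more precisely in two sectors. Fix $\alpha'$ with $\pi/4<\alpha'<\pi/2-\alpha$, and note that
\[
e^{i\theta(\zeta,x)-i\theta(z,x)}=e^{i\lambda(\zeta^2-z^2)}\,e^{-2i\lambda x(\zeta-z)}.
\]

Suppose first that $|\arg x|\le\alpha'$. On the half-lines defining $\mathsf y^-$ we have $\arg(\zeta-z)=-\pi/2\pm\alpha$. So $|e^{-2i\lambda x(\zeta-z)}|\le e^{-c|x||\zeta-z|}$. By \eqref{slave} and Lemma \ref{ker} (b), (d), the function $K$ is $O(1/|x|)$ and $\widetilde K$ has polynomial growth.

Suppose next that $|\arg(-x)|\le\alpha'$. The half-lines defining $\mathsf y^+$ point in the opposite directions. So the same argument shows that $e^{-i\theta(0,x)}\mathsf y^+(0,x)$ has polynomial growth. By \eqref{match}, the same is true of $e^{-i\theta(0,x)}\mathsf y^-(0,x)$. Now
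\[
K(x)=e^{i\lambda b^2+2\lambda bx}\,e^{-i\theta(0,x)}\mathsf y^-(0,x)+i\int_0^ze^{-i\theta(z,x)}B(\zeta,x)\phi(\zeta)\,d\zeta.
\]
The first term decays exponentially. On the segment from $0$ to $z$ we have $e^{-2i\lambda x(\zeta-z)}=e^{2\lambda x|\zeta-z|}$, so the second term is $O(1/|x|)$. The same steps, with $D_x+u^0$ applied to each term, show that $\widetilde K$ has polynomial growth.

The remaining sector in each half-plane has opening $\pi-2\alpha'<\pi/2$. By the Phragm\'en-Lindel\"of principle, $(x-i)K$ is bounded in $\C_-$ and $\widetilde K$ has polynomial growth in $\C_+$. Hence $f=\ov K|_\R$ belongs to $L^2_+$. By (F1), the function
\[
(x-\ov z-2\tau D+2\tau u^0)f=2\tau\,\ov{\widetilde K}
\]
has spectrum in $(-\infty,0]$. Taking Fourier transforms on $(0,\infty)$, we see that $f$ is in the domain of $X-2\tau L_{u^0}$ and that
\[
(X-2\tau L_{u^0}-\ov z)f=0.
\]
But $\ov z=ib\in\C_+$ is not in the spectrum of this operator. So $f=0$.

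Thus $\mathsf y^-(-ib,x)=0$ for all $b>0$. Differentiating in $b$ gives $B(-ib,x)\phi(-ib)=0$. By Lemma \ref{ker} (b), $B(-ib,x)\neq0$ for large $b$. So $\phi=0$ and $y_j=0$, and Lemma \ref{inj} gives $\by=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Suppose that $u_1\not\equiv u_2$, and let $d^\pm=\dim\V^\pm$. These numbers are finite by Proposition \ref{split}. By Lemma \ref{liou}, the map $\by\mapsto(\pi_j^-\by,\pi_j^+\Delta\by)$ is injective on $\V^-$. Hence
\[
d^-\le\dim\V_j^-+\dim\V_j^+,\qquad j=1,2,3.
\]
Adding the three inequalities and using Lemma \ref{glue} (b), we get
\[
3d^-\le d^-+d^+\le2d^-+1.
\]
So $d^-\le1$. On the other hand, $\by_*$ is a nonzero element of $\V^-$ with $\Delta\by_*=0$. By Lemma \ref{liou}, $\pi_j^-\by_*\neq0$ for $j=1,2,3$. So $d^-\ge3$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{TH2}}

Let $u$ be the solution with real Schwartz datum $f$ at time $0$. The operator $X-2tL_f$ maps $\Pi\mathcal S(\R)$ into itself. By \eqref{ge} and \eqref{int}, $u_+(t)$ belongs to the domain of every power of $X$, and
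\[
\mu_n(t,f):=\ell\big(X^nu_+(t)\big)=\ell\big((X-2tL_f)^nf_+\big).
\]
The last expression is continuous in $f\in\mathcal S(\R)$.

\begin{proof}[Proof of Theorem \ref{TH2}]
Fix a real Schwartz function $f_0$, and a space of real test functions of finite dimension greater than $2rm$. On a sphere centered at the origin of this space, consider the map
\[
f\longmapsto\big(\mu_n(t_j,f_0+f)-\mu_n(t_j,f_0-f)\big)_{0\le n<r,\ 1\le j\le m}\in\C^{rm}.
\]
It is continuous and odd, so it has a zero $f$ by the Borsuk-Ulam theorem. Let $u_1,u_2$ be the solutions with data $f_0\pm f$. They are distinct, and $w=u_1-u_2$ satisfies $\ell(X^nw_+(t_j))=0$ for $n<r$. Hence $x^rw_+(t_j)=X^rw_+(t_j)\in L^2$. Since $w=2\Re w_+$, the theorem follows.
\end{proof}

\end{document}
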